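\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\BM}{\mathsf{BM}}
\newcommand{\sBM}{\mathsf{sBM}}
\newcommand{\PL}{\mathsf{PL}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\id}{id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{The dimension-free Brunn-Minkowski inequality does not imply a Ricci curvature bound on essentially non-branching spaces}
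\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
For each $K\in\R$ we construct a compact, essentially non-branching metric measure space which satisfies the Brunn-Minkowski inequality $\BM(K,\infty)$ and the Pr\'ekopa-Leindler inequality $\PL(0)$, but does not satisfy $\CD(K',\infty)$ for any $K'\in\R$. This gives a negative answer, in the case $N=\infty$, to the question of Magnabosco, Portinale and Rossi on the equivalence of $\BM$ and $\CD$ for essentially non-branching spaces. It also answers a question of Hillion.
\end{abstract}

\section{Introduction}

The subject of this paper is whether the volumes of midpoint sets determine a lower Ricci bound. Lott--Villani \cite{LV} and Sturm \cite{SturmI,SturmII} defined such bounds on metric measure spaces through the condition $\CD(K,N)$, which asks an entropy to be convex along optimal transport. Testing it on uniform measures gives the Brunn-Minkowski inequality $\BM(K,N)$, which makes no reference to transport. Bonnefont \cite{Bonnefont}, Bacher \cite{Bacher} and Hillion \cite{Hillion} studied this inequality and its functional forms as curvature conditions in their own right.

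On weighted Riemannian manifolds nothing is lost in passing from $\CD$ to these inequalities. Hillion \cite{Hillion} proved this for the Pr\'ekopa-Leindler inequality $\PL(K)$, and left open whether $\PL(K)$ and $\CD(K,\infty)$ agree on measured length spaces. Magnabosco, Portinale and Rossi \cite{MPRI} proved it for $\BM(K,N)$ with $N$ finite. They record the general belief that $\BM$ implies $\CD$, and pose the extension to \emph{essentially non-branching} spaces as an open problem. These are the spaces in which optimal transport between absolutely continuous measures sees no branching of geodesics \cite{RS}.

The closest results in this class concern the \emph{strong} Brunn-Minkowski inequality, in which the midpoint set is replaced by the support of the optimal interpolation. It is equivalent to $\CD(K,N)$ by \cite{MPRII}, and Farooqui \cite{Far} recently obtained the corresponding equivalences on synthetic spacetimes. The remaining question is whether the midpoints that optimal transport does not use can make a difference. We show that for $N=\infty$ they can. The following statement collects Theorems \ref{thm:BM}, \ref{thm:enb} and \ref{thm:notCD}.\\

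\noindent{\bf Theorem}: {\it Let $K\in\R$. There is a compact, geodesic, essentially non-branching metric measure space which satisfies $\BM(K,\infty)$ and $\PL(0)$, and which satisfies neither $\CD(K',\infty)$ nor the strong inequality $\sBM(K',\infty)$ for any $K'\in\R$.}\\

Our approximation step resembles the method of simple measures from \cite{MPRII,Far}. One approximates a measure by a combination of uniform measures on small cells. As the midpoint approximation lemma of \cite{Far} makes precise, it then hardly matters how two corresponding cells are coupled. A similar freedom appears in our example. Our space is the product of a circle with infinitely many spheres, and its cells are the fibres over finitely many coordinates. Inside a cell one can move infinitely many coordinates by a definite amount at almost no cost. The distance is designed so that such pairs of points are joined by a large family of geodesics. The Brunn-Minkowski inequality counts these geodesics, and gains enough to absorb a weight that is not semiconvex. Optimal transport never selects them, because absolutely continuous measures are close to simple ones.

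We stress that the problem for finite $N$, which is the range treated in \cite{MPRI,MPRII}, is not decided here: $\BM(K,N)$ with $N<\infty$ forces the measure to be doubling on bounded sets, and our space is infinite-dimensional. Our space also contains branching geodesics, and we do not know whether a fully non-branching example exists.

Section 2 recalls the curvature conditions, proves the estimates we need on the sphere and the circle, and defines the space together with its simple sets and measures. Section 3 establishes, in turn, the Brunn-Minkowski inequality, essential non-branching, and the failure of $\CD$.

\section{Preliminaries}

\subsection{Optimal Transport and Curvature Conditions}

A \emph{metric measure space} $(X,d,\m)$ will be a compact geodesic space with a Borel probability measure of full support. Geodesics are minimizing, have constant speed, and are defined on $[0,1]$. A point $z$ is a \emph{$t$-midpoint} of $x,y$ if $d(x,z)=td(x,y)$ and $d(z,y)=(1-t)d(x,y)$. We write $M_t(A,B)$ for the set of $t$-midpoints of pairs in $A\times B$, $A^r$ for the closed $r$-neighbourhood of $A$, and $\m_A:=\m(A)^{-1}\m|_A$.

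An \emph{optimal plan} is a probability measure $\eta$ on geodesics whose endpoint coupling is optimal for the cost $d^2$. With $e_t(\gamma):=\gamma_t$, every $W_2$-geodesic has the form $(e_t)_\#\eta$ for an optimal plan $\eta$. For every optimal coupling there are continuous functions $\phi,\psi$ such that $\phi(x)+\psi(y)\leq d^2(x,y)$, with equality on its support. See \cite[Thm.\ 5.10, Cor.\ 7.22]{Villani}.

\begin{defn}[Essential non-branching]
A set of geodesics is \emph{non-branching} if any two of its elements which agree on some $[0,t]$, $t>0$, are equal. The space is \emph{essentially non-branching} if every optimal plan between $\m$-absolutely continuous measures is concentrated on such a set.
\end{defn}

\begin{defn}[Curvature conditions]
Let $K\in\R$, and let $\Ent$ be the entropy relative to $\m$. The space satisfies
\begin{enumerate}
\item $\CD(K,\infty)$ if any $\mu_0,\mu_1$ of finite entropy are joined by a $W_2$-geodesic such that
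\[\Ent(\mu_t)\leq(1-t)\Ent(\mu_0)+t\Ent(\mu_1)-\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1);\]
\item $\BM(K,\infty)$ if for all Borel sets $A,B$ of positive measure and all $t\in(0,1)$,
\[\log\m(M_t(A,B))\geq(1-t)\log\m(A)+t\log\m(B)+\tfrac K2t(1-t)\Theta^2,\]
where $\Theta:=\inf_{A\times B}d$ if $K\geq0$ and $\Theta:=\sup_{A\times B}d$ if $K<0$, and the left side uses outer measure;
\item $\sBM(K,\infty)$ if the same holds with $\spt(e_t)_\#\eta$ in place of $M_t(A,B)$, for some optimal plan $\eta$ from $\m_A$ to $\m_B$;
\item $\PL(0)$ if $\int h\geq(\int f)^{1-t}(\int g)^t$ whenever $t\in(0,1)$ and $f,g,h\geq0$ are Borel functions with $h(z)\geq f(x)^{1-t}g(y)^t$ for every $t$-midpoint $z$ of $x,y$.
\end{enumerate}
\end{defn}

Jensen's inequality gives $\Ent(\mu)\geq-\log\m(\spt\mu)$, so $\CD(K,\infty)$ implies $\sBM(K,\infty)$.

\subsection{Relations and Profiles}

We need to keep track of which triples $(x,z,y)$ an inequality uses. In this subsection $(Y,\mu)$ and $(Y',\mu')$ are compact metric spaces with Borel probability measures, and $\tau\in(0,1)$.

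\begin{defn}[Profile of a relation]
A \emph{relation} is a closed set $R\subset Y^3$. For compact $A,B\subset Y$, let $R(A,B)$ be the compact set of those $z$ with $(x,z,y)\in R$ for some $x\in A$, $y\in B$. We say that $R$ has \emph{$\tau$-profile} $\Psi$ if
\[\mu(R(A,B))\geq\mu(A)^{1-\tau}\,\Psi(\mu(B))^\tau\quad\text{for all compact }A,B.\]
\end{defn}

The next lemma is the classical passage from sets to functions; compare \cite{Ball}.

\begin{lemma}[Level sets]\label{lem:level}
Let $f,h\geq0$ be Borel functions on $Y$, and let $\Xi\geq0$ be Borel on $(0,\infty)$. If $\mu\{h\geq r^{1-\tau}s^\tau\}\geq\mu\{f\geq r\}^{1-\tau}\Xi(s)^\tau$ for all $r,s>0$, then $\int h\geq(\int f)^{1-\tau}(\int_0^\infty\Xi)^\tau$.
\end{lemma}
\begin{proof}
Apply the Pr\'ekopa-Leindler inequality on $\R$ to $e^u\mu\{f\geq e^u\}$, $e^u\Xi(e^u)$ and $e^u\mu\{h\geq e^u\}$.
\end{proof}

In particular, suppose $R$ has $\tau$-profile $\Psi$, the functions $f,g\geq0$ are upper semicontinuous, and $h(z)\geq f(x)^{1-\tau}g(y)^\tau$ on $R$. Then the lemma applies with $\Xi(s)=\Psi(\mu\{g\geq s\})$. It also shows that $\BM(0,\infty)$ implies $\PL(0)$.

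For $\lambda>0$ and $\epsilon\geq0$ we define, on $[0,1]$,
\[\Phi(s):=\frac{(1+\lambda)s}{1+\lambda s},\qquad\Phi_\epsilon(s):=\Phi(\max\{s-\epsilon,0\}).\]
The function $\Phi$ is increasing and concave, with $s\leq\Phi(s)\leq\min\{1,(1+\lambda)s\}$. Given a Borel function $g:Y\to[0,1]$ with $b:=\int g\,d\mu$, let $\mu_g:=\frac{1+\lambda g}{1+\lambda b}\,\mu$. Since $1\leq1+\lambda g\leq1+\lambda$, every Borel set $C$ satisfies
\begin{equation}\label{eq:tilt}
\mu_g(C)\leq\Phi(\mu(C)),\qquad\mu_g(C)\leq\mu(C)+\lambda b,\qquad\text{and moreover}\quad\int\Phi(g)\,d\mu_g=\Phi(b).
\end{equation}

\begin{lemma}[Products]\label{lem:product}
Let $R,R'$ be relations on $Y,Y'$. If both have $\tau$-profile $\id$, then so does $R\times R'$. If $R$ has $\tau$-profile $\Phi$ and $R'$ has $\tau$-profile $\Phi_\epsilon$, then $R\times R'$ has $\tau$-profile $\Phi_\epsilon$.
\end{lemma}
\begin{proof}
Let $A,B\subset Y\times Y'$ be compact and $M:=(R\times R')(A,B)$. Consider the \emph{slice functions} $f(x):=\mu'(A_x)$, $g(y):=\mu'(B_y)$ and $h(z):=\mu'(M_z)$, which are upper semicontinuous. If $(x,z,y)\in R$, then $M_z\supset R'(A_x,B_y)$. The first claim now follows from Lemma \ref{lem:level}. For the second, put $g':=\max\{g-\epsilon,0\}$, so that $h(z)\geq f(x)^{1-\tau}\Phi(g'(y))^\tau$ on $R$. Apply Lemma \ref{lem:level} and note that, by \eqref{eq:tilt},
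\[\int_0^\infty\Phi\big(\mu\{\Phi(g')\geq s\}\big)ds\geq\int\Phi(g')\,d\mu_{g'}=\Phi\Big(\int g'\,d\mu\Big)\geq\Phi_\epsilon\Big(\int g\,d\mu\Big).\qedhere\]
\end{proof}

\subsection{Midpoints on the Sphere and the Circle}

Let $S$ be the round unit $2$-sphere, and let $\T:=\R/\mathbb Z$. We write $\sigma$ for the normalized area on $S$, and also for the product measure on any product of copies of $S$.

\begin{prop}[Classical inequalities]\label{prop:classical}
The circle $\T$ with Lebesgue measure satisfies $\PL(0)$. Let $A,G\subset S$ be compact sets of measures $a,g>0$. Let $\eta$ be the optimal plan from $\sigma_A$ to $\sigma_G$, let $W:=W_2(\sigma_A,\sigma_G)$, and let $t\in(0,1)$. Then:
\begin{enumerate}
\item $(e_t)_\#\eta$ has density at most $1/(a^{1-t}g^t)$;
\item $\sigma(M_t(A,G))\geq a^{1-t}g^te^{t(1-t)W^2/2}$ and $\sigma(M_t(A,G))^{1/2}\geq(1-t)a^{1/2}+tg^{1/2}$;
\item $\sigma(A^r)\geq a^{\exp(-r)}$ for all $r\geq0$.
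\end{enumerate}
\end{prop}
\begin{proof}
All but item 3 follow from the interpolation inequalities of \cite{CMS}; see also \cite[Chs.\ 17--19]{Villani}. For item 3, the spherical isoperimetric inequality \cite[\S2.1]{Ledoux} lets us take $A$ to be a cap. A cap of radius $\theta$ has measure $v=\sin^2(\theta/2)$, and $v'=\sqrt{v(1-v)}\geq v\log(1/v)$ because $\log(1/v)\leq(1-v)/\sqrt v$. Integrating gives the claim.
\end{proof}

\subsubsection{Long and Loose Triples}

We fix the constants
\[\epsilon_0:=10^{-5},\qquad c:=1/200,\qquad\rho:=c/2.\]

\begin{defn}[Types of triples]
Let $t\in(0,\frac12]$. A triple $(x,z,y)$ in $S$ or $\T$ is \emph{straight} if $z$ is a $t$-midpoint of $x,y$. A triple in $S$ is
\begin{enumerate}
\item \emph{long} if it is straight and $d(x,y)\geq c$;
\item \emph{slow} if $d(x,z)\leq t\rho$ and $d(z,y)\leq(1-t)\rho$;
\item \emph{loose} if it is straight or slow.
\end{enumerate}
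\end{defn}

These conditions are closed. The straight relation on $S$ has $t$-profile $\id$ by Proposition \ref{prop:classical}. We first show that if the target is almost all of $S$, then long triples alone give a better bound.

\begin{lemma}[Long triples with a large target]\label{lem:long}
Let $t\in(0,\frac12]$, and let $A,G\subset S$ be compact with $\sigma(G)\geq1-\epsilon_0$. Let $M$ be the set of middle points of long triples with $x\in A$ and $y\in G$. Then $\sigma(M)\geq\sigma(A)^{1-9t/8}$.
\end{lemma}
\begin{proof}
Let $p\in A^{2t}$, and let $Q$ be the ball of radius $t/4$ about $p$. We have $\sigma(Q)=\sin^2(t/8)\geq t^2/100$. The union of $S\setminus G$ with any ball of radius $c$ has measure at most $2\epsilon_0$.

Choose $x\in A$ with $d(x,p)\leq2t$. The map $\exp_x(v)\mapsto\exp_x(tv)$, $|v|\leq3$, covers $Q$, and its Jacobian is $t\sin(t|v|)/\sin|v|\leq22t^2$. A point of $Q\setminus M$ is the image of a point which lies outside $G$ or within $c$ of $x$. Hence
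\[\sigma(Q\setminus M)\leq44\epsilon_0t^2\leq0.044\,\sigma(Q).\]

Suppose there is a point $z\in Q\setminus M$. The map $\exp_z(v)\mapsto\exp_z(-\frac t{1-t}v)$, $|v|\leq\frac12$, covers $Q$ and has Jacobian at most $5t^2$. If it sends $y$ to $x'\in A\cap Q$, then $(x',z,y)$ is straight. As $z\notin M$, the point $y$ lies outside $G$ or within $c$ of $z$. Hence $\sigma(A\cap Q)\leq10\epsilon_0t^2\leq0.01\,\sigma(Q)$.

Whether or not $Q\subset M$, we conclude that $\sigma(M\cap Q)\geq0.9\,\sigma(Q)+0.1\,\sigma(A\cap Q)$. Integrating over $p\in A^{2t}$ gives
\[\sigma(M)\geq0.9\,\sigma(A^{2t})+0.1\,\sigma(A)\geq\sigma(A^{2t})^{0.9}\sigma(A)^{0.1}.\]
Finally $e^{-2t}\leq1-5t/4$ on $[0,\frac12]$, so $\sigma(A^{2t})\geq\sigma(A)^{1-5t/4}$.
\end{proof}

\begin{lemma}[Loose triples give a uniform gain]\label{lem:loose}
There is an absolute constant $\lambda\in(0,\frac18]$ such that, for all $t\in(0,\frac12]$ and $\tau\in[t,(1+\lambda)t]$, the loose relation on $S$ has $\tau$-profile $\Phi$.
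\end{lemma}
\begin{proof}
Let $A,G$ be compact sets of measures $a,g>0$, and let $M$ be their image under the loose relation. If $g\geq1-\epsilon_0$, the required inequality follows from Lemma \ref{lem:long}. So assume $g<1-\epsilon_0$. Put $L:=\log(g/a)$ and define $\Gamma$ by $\sigma(M)=a^{1-t}g^te^{t\Gamma}$. It suffices to prove
\begin{equation}\label{eq:gain}
\Gamma\geq\Gamma_0(1+|L|)
\end{equation}
for an absolute constant $\Gamma_0>0$. Indeed $a^{1-\tau}\Phi(g)^\tau\leq a^{1-t}g^te^{\lambda t(|L|+2)}$, so we may then take $\lambda:=\min\{\Gamma_0/2,1/8\}$.

\paragraph{Step 1: Sets which are far apart or differ in size.}
Let $\eta$ and $W$ be as in Proposition \ref{prop:classical}. Item 2 there gives $\Gamma\geq W^2/4$ and $t\Gamma\geq2\log(1-t+te^{L/2})-tL$. The last expression is concave in $t$ and vanishes at $t=0$. Comparing with $t=\frac12$ gives $\Gamma\geq4\log\cosh(L/4)$. Put $s:=\rho/8$ and $\kappa:=\epsilon_0s/20$. It remains to bound $\Gamma$ below by a positive constant when $|L|\leq\kappa$ and $W\leq\kappa$.

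\paragraph{Step 2: Thickening the part of $A$ near $G$.}
Let $D:=d(\cdot,G)$ and $r:=4st$, and let $\ell$ denote the length of a geodesic $\gamma$. For $u\in[s,2s]$ put $A_u:=A\cap\{D\leq u\}$. Each point of $A_u^r$ is within $t\rho$ of $A$ and within $2s+r\leq\rho/2$ of $G$. It is therefore the middle point of a slow triple, and
\[A_u^r\subset M\cap\{D\leq u+r\}.\]
Since $D(\gamma_0)\leq\ell$ for $\eta$-a.e.\ $\gamma$, Chebyshev's inequality gives $\sigma(A_u)\geq a/2$. Also $\sigma(A_u)\leq a\leq e^\kappa g\leq1-\epsilon_0/2$. For $p\in(0,1)$ we have $p^{\exp(-r)}\geq p+\frac r2p(1-p)$, so item 3 of Proposition \ref{prop:classical} yields
\[\sigma(A_u^r)\geq\sigma(A_u)+a\epsilon_0st/2.\]

Put $k(u):=\eta\{u<D(\gamma_0)\leq u+r+t\ell\}$. By item 1 and the inequality $D(\gamma_t)\geq D(\gamma_0)-t\ell$,
\[\sigma(M\cap\{D>u+r\})\geq ae^{tL}\,\eta\{D(\gamma_t)>u+r\}\geq a-\sigma(A_u)-a\,k(u)-a\kappa t.\]
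Moreover
\[\frac1s\int_s^{2s}k(u)\,du\leq\frac1s\int_{\{\ell>s\}}(r+t\ell)\,d\eta\leq\frac{5tW^2}{s^2}\leq\frac{\epsilon_0st}8.\]
Choose $u$ with $k(u)\leq\epsilon_0st/8$. Adding the two estimates gives $\sigma(M)\geq a(1+\epsilon_0st/4)$. Hence $\Gamma\geq\epsilon_0s/8-\kappa\geq\kappa$, which completes the proof of \eqref{eq:gain}.
\end{proof}

\subsubsection{A Weighted Circle}

From now on $\lambda$ is the constant of Lemma \ref{lem:loose}, and we set
\[\delta:=10^{-5}\lambda^2,\qquad\omega(x):=1+\delta\big(|x|-\tfrac14\big)\ \ \text{for }|x|\leq\tfrac12,\qquad\nu:=\omega\,dx.\]
Thus $\nu$ is a probability measure on $\T$. The function $\log\omega$ is $2\delta$-Lipschitz, so $\omega(z)\geq e^{-2\delta t}\omega(x)^{1-t}\omega(y)^t$ for straight triples. By $\PL(0)$ for Lebesgue measure,
\begin{equation}\label{eq:circle}
\text{the straight relation on $(\T,\nu)$ has $t$-profile }s\mapsto e^{-2\delta}s.
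\end{equation}
For nearly constant functions this loss does not occur. The proof uses the usual cancellation for Pexider's functional equation.

\begin{lemma}[Nearly constant functions]\label{lem:constant}
Let $t\in(0,\frac12]$. Let $f,g:\T\to[1-4\delta,1]$ and $h$ be Borel functions with $h(z)\geq f(x)^{1-t}g(y)^t$ for all straight triples. Then $\int h\,d\nu\geq(\int f\,d\nu)^{1-t}(\int g\,d\nu)^t$.
\end{lemma}
\begin{proof}
We may assume $h\leq1$. Let $F,G,H$ be the logarithms of $f,g,h$; they take values in $[-5\delta,0]$. Put $\chi:=(1-t)F+tG\leq H$ and $\Ecal:=\int(H-\chi)\,dx$. Norms and means refer to Lebesgue measure, and $\Delta_su:=u(\cdot+s)-u$. For $|s|\leq\frac12$ define
\[D_s(x):=(1-t)F(x)+tG(x+s)-\chi(x+ts)=t\Delta_sG(x)-\Delta_{ts}\chi(x).\]
This function has mean zero and is at most $(H-\chi)(x+ts)$, so $\|D_s\|_1\leq2\Ecal$. For $|s|,|s'|\leq\frac14$,
\[D_s(x)+D_{s'}(x+ts)-D_{s+s'}(x)=-t\,\Delta_{(1-t)s}\Delta_{s'}G(x+ts).\]
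Therefore $\|\Delta_\alpha\Delta_\beta G\|_1\leq6\Ecal/t$ for $|\alpha|\leq\frac18$ and $|\beta|\leq\frac14$. By telescoping, the bound $48\Ecal/t$ holds for all $\alpha,\beta\in\T$. Averaging over $\alpha,\beta$ gives $\|G-\int G\|_1\leq48\Ecal/t$.

It follows that $\|\Delta_{ts}\chi\|_1\leq98\Ecal$ for $|s|\leq\frac12$. Every translation of $\T$ is a composition of at most $2/t$ translations of this form, so $\|\chi-\int\chi\|_1\leq196\Ecal/t$. Put $k:=\int(F-G)\,dx$ and $V:=F-G-k$. As $\chi-G=(1-t)(F-G)$, we get $\|V\|_1\leq500\Ecal/t$. Also $|V|\leq10\delta$.

Now $F-tk=\chi+tV$ and $G+(1-t)k=\chi-(1-t)V$. The arithmetic-geometric mean inequality and the bound $e^u\leq1+u+u^2$ for $|u|\leq1$ give
\begin{align*}
\Big(\int f\,d\nu\Big)^{1-t}\Big(\int g\,d\nu\Big)^t&\leq\int e^\chi\big[(1-t)e^{tV}+te^{-(1-t)V}\big]d\nu\\
&\leq\int e^\chi d\nu+t\int V^2d\nu\leq\int e^\chi d\nu+10^4\delta\Ecal.
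\end{align*}
On the other hand, $\int h\,d\nu\geq\int e^\chi(1+H-\chi)\,d\nu\geq\int e^\chi d\nu+\Ecal/2$.
\end{proof}

\subsection{The Space $X$}

For $j\geq1$ let $\delta_j:=2^{1-j}\delta$, and let $I_j$ be a finite set with $n_j\geq\epsilon_0^{-1}\delta_{j+1}^{-4}$ elements. Let $I$ be the disjoint union of $\{0\}$ and the $I_j$, and put $I_{<j}:=\{0\}\cup I_1\cup\dots\cup I_{j-1}$. The \emph{$j$-th block} is $Y_j:=S^{I_j}$, and the \emph{$j$-th tail} is $Z_j:=\prod_{l\geq j}Y_l$. Fix numbers $\alpha_i>0$ with $\sum_{i\in I}\alpha_i^2=(c/4)^2$.

\begin{defn}[The space]
For bounded $v\in[0,\infty)^I$ put
\[U_j(v):=\sup_{l\geq j}\,2^{-l}\max_{i\in I_l}v_i,\qquad E_j(v):=\Big(\sum_{i\in I_{<j}}\alpha_i^2v_i^2\Big)^{1/2},\]
\[N_j(v):=U_j(v)+\max\{U_j(v),\,2^{-j}E_j(v)\},\qquad\|v\|:=\sum_{j\geq1}N_j(v).\]
For $x,y\in\T\times Z_1$, let $v(x,y)$ be the vector of distances between corresponding coordinates. We define
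\[X:=\T\times Z_1,\qquad d(x,y):=\|v(x,y)\|,\qquad\m:=\nu\otimes\sigma.\]
\end{defn}

Each of $U_j,E_j,N_j$ is monotone, subadditive and positively homogeneous. We have $N_j(v)\leq2^{1-j}\sup_iv_i$, and $E_j(v)\leq c$ when $\sup_iv_i\leq4$. It follows that $d$ is a distance which induces the product topology. Call a curve \emph{straight} if each of its coordinates is a geodesic. By homogeneity, straight curves are geodesics of $X$, so $X$ is a metric measure space.

The maximum in $N_j$ produces two regimes. When the tail moves, the Euclidean term is hidden and there are many midpoints. When the tail is nearly at rest, all geodesics are straight. The next two lemmas make this precise.

\begin{defn}[Admissible triples]
Let $t\in(0,\frac12]$. A triple in a block is \emph{straight}, or \emph{loose}, if all of its coordinates are. It is \emph{active} if it is loose and at least one coordinate is long. A triple $(x,z,y)$ in $X$ is \emph{admissible} if one of the following holds:
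\begin{enumerate}
\item for some $k\geq1$, the circle coordinate and the blocks $l<k$ are straight, block $k$ is loose, and the blocks $l>k$ are active;
\item $d(x_0,z_0)\leq2t$ and all blocks are active. In this case we put $k:=0$.
\end{enumerate}
\end{defn}

\begin{lemma}[Moving tails create midpoints]\label{lem:admissible}
If $(x,z,y)$ is admissible, then $z$ is a $t$-midpoint of $x,y$.
\end{lemma}
\begin{proof}
Let $v:=v(x,y)$. Put $\ell_i:=v_i$ if coordinate $i$ is straight. Otherwise put $\ell_i:=\rho$ for $i\neq0$, and $\ell_0:=2$. Then $v(x,z)\leq t\ell$, $v(z,y)\leq(1-t)\ell$ and $v\leq\ell$. By the triangle inequality, it suffices to show that $N_j(\ell)=N_j(v)$ for all $j$.

Suppose $i\in I_l$ and $\ell_i\neq v_i$. Then $l\geq k$, so block $l+1$ is active, and $2^{-l}\ell_i=2^{-l-1}c\leq U_{l+1}(v)$. Hence $U_j(\ell)=U_j(v)$ for all $j$. If $j\leq k$, then $E_j(\ell)=E_j(v)$. If $j>k$, then block $j$ is active, so $U_j(v)\geq2^{-j}c\geq2^{-j}E_j(\ell)\geq2^{-j}E_j(v)$. In both cases $N_j(\ell)=N_j(v)$.
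\end{proof}

\begin{lemma}[Resting tails force straight geodesics]\label{lem:rigid}
Let $v=v(x,y)$, and suppose $2^jU_j(v)\leq E_j(v)$ for infinitely many $j$. Then every geodesic from $x$ to $y$ is straight.
\end{lemma}
\begin{proof}
We may assume $x\neq y$. Let $\gamma$ be a geodesic from $x$ to $y$, and let $0\leq s<s'\leq1$. Put $v^1:=v(x,\gamma_s)$, $v^2:=v(\gamma_s,\gamma_{s'})$ and $v^3:=v(\gamma_{s'},y)$. Then $v\leq\sum_nv^n$ and $\|v\|=\sum_n\|v^n\|$, so $N_j(v)=\sum_nN_j(v^n)$ for every $j$. For $j$ as in the hypothesis,
\[U_j(v)+2^{-j}E_j(v)=\sum_nN_j(v^n)\geq U_j(v)+2^{-j}\sum_nE_j(v^n).\]
Thus $E_j(v)=E_j(\sum_nv^n)=\sum_nE_j(v^n)$. As $E_j$ is a strictly monotone Euclidean norm of the coordinates in $I_{<j}$, on these coordinates $\sum_nv^n=v$ and each $v^n$ is a multiple of $v$. Since $j$ can be arbitrarily large, $v^2$ is a multiple of $v$ on all of $I$. Comparing norms gives $v^2=(s'-s)v$.
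\end{proof}

\subsection{Simple Sets and Simple Measures}

Similarly to \cite{MPRII,Far}, we will reduce both of our positive statements to objects which are uniform on small cells. Here the cells are the copies of $Z_{J+1}$ in $X$, whose diameters tend to zero as $J\to\infty$.

\begin{defn}[Simple sets and measures]
A Borel set is \emph{$J$-simple} if membership in it does not depend on the coordinates in $Z_{J+1}$. A measure is \emph{$J$-simple} if it is a finite convex combination of uniform measures on disjoint $J$-simple sets.
\end{defn}

\begin{lemma}[Simple approximation]\label{lem:simple}
\leavevmode
\begin{enumerate}
\item For compact $A\subset X$, let $A_J$ be the smallest $J$-simple set containing $A$. The sets $A_J$ are compact and decrease to $A$. For every relation $R$ and all compact $A,B$, the sets $R(A_J,B_J)$ decrease to $R(A,B)$.
\item For each probability measure $\mu\ll\m$ there are $J$-simple measures $\mu^J$ which converge to $\mu$ in total variation.
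\end{enumerate}
\end{lemma}
\begin{proof}
The first item follows from compactness and the closedness of $R$. For the second, the simple sets form an algebra which generates the Borel sets. Hence finite linear combinations of their indicators are dense in $L^1(\m)$.
\end{proof}

The first item holds equally in each $Z_j$. Together with Lemma \ref{lem:product}, it shows that the coordinatewise straight relation on $Z_j$ has $t$-profile $\id$.

\section{Main Results}

\subsection{$X$ is a Brunn-Minkowski Space}

We first treat the blocks. Fix $t\in(0,\frac12]$ and $J\geq1$. For $1\leq j\leq J+1$ let $Z_j^J:=Y_j\times\dots\times Y_J$, which is a point when $j=J+1$. We use two relations on $Z_j^J$. The relation $\Acal_j$ consists of the triples with all blocks active. The relation $\Rcal_j$ consists of the triples for which, for some $k\in\{j,\dots,J+1\}$, the blocks $l<k$ are straight, block $k$ is loose if $k\leq J$, and the blocks $l>k$ are active.

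\begin{prop}[Profiles of the tail]\label{prop:tail}
\leavevmode
\begin{enumerate}
\item For each $\tau\in[t,(1+\lambda)t]$, the relation $\Acal_j$ has $\tau$-profile $\Phi_{\delta_j^2}$.
\item The relation $\Rcal_j$ has $t$-profile $\id$, and also $t$-profile $(1-\delta_j)\Phi$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\Rcal_j$ contains the straight relation, it has $t$-profile $\id$. We prove the other claims by downward induction on $j$; they are trivial for $j=J+1$. Let $A,B\subset Z_j^J$ be compact sets of measures $a,b$.

\paragraph{Step 1: The relation $\Acal_j$.}
Put $\epsilon:=\delta_{j+1}^2$. For $i\in I_j$, let $g_i:S\to[0,1]$ be the slice function of $B$ over coordinate $i$. The functions $g_i-b$ are the projections of $1_B-b$ onto mutually orthogonal subspaces of $L^2(\sigma)$. So there is an $i$ with $\|g_i-b\|_2^2\leq1/n_j$. By Chebyshev's inequality and the choice of $n_j$, the compact set $G:=\{g_i\geq b-\epsilon\}$ has measure at least $1-\epsilon_0$.

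On the remaining coordinates consider the relation which is loose on $I_j\setminus\{i\}$ and equals $\Acal_{j+1}$ on the later blocks. It has $\tau$-profile $\Phi_\epsilon$ by Lemmas \ref{lem:product} and \ref{lem:loose} and the inductive hypothesis. Let $f$ and $h$ be the slice functions of $A$ and $\Acal_j(A,B)$ over coordinate $i$, and put $\beta:=\Phi_{2\epsilon}(b)$. Then
\[h(z)\geq f(x)^{1-\tau}\beta^\tau\quad\text{for every long triple with }y\in G.\]
Since $\tau\leq9t/8$, Lemma \ref{lem:long} shows that Lemma \ref{lem:level} applies with $\Xi=1_{(0,\beta]}$. Hence $\sigma(\Acal_j(A,B))\geq a^{1-\tau}\beta^\tau$. This proves item 1, because $2\epsilon\leq\delta_j^2$.

\paragraph{Step 2: The relation $\Rcal_j$.}
Now let $f,g,h$ be the slice functions of $A$, $B$ and $\Rcal_j(A,B)$ over the whole block $Y_j$. Put $\kappa:=1-\delta_{j+1}$. We claim that
\begin{equation}\label{eq:slices}
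\kappa^{-t}h(z)\geq f(x)^{1-t}\Phi(g(y))^t
\end{equation}
if $(x,z,y)$ is straight, and also if it is loose and $g(y)\geq\delta_{j+1}$. In the first case we continue the triple by $\Rcal_{j+1}$ and use the inductive hypothesis. In the second we continue it by $\Acal_{j+1}$ and use item 1, noting that $\Phi(g(y)-\delta_{j+1}^2)\geq\Phi(\kappa g(y))\geq\kappa\Phi(g(y))$.

On $Y_j$ the straight and loose relations have $t$-profiles $\id$ and $\Phi$ respectively. Put $s_0:=\Phi(\delta_{j+1})$ and $C_s:=\{\Phi(g)\geq s\}$. By \eqref{eq:slices}, Lemma \ref{lem:level} applies to $\kappa^{-t}h$ with
\[\Xi(s):=\begin{cases}\sigma(C_s)&s<s_0,\\\Phi(\sigma(C_s))&s\geq s_0.\end{cases}\]
By \eqref{eq:tilt},
\[\int_0^\infty\Xi\geq\int_0^\infty\sigma_g(C_s)\,ds-s_0\lambda b=\Phi(b)-s_0\lambda b\geq\kappa\Phi(b).\]
Thus $\sigma(\Rcal_j(A,B))\geq a^{1-t}(\kappa^2\Phi(b))^t$, and $\kappa^2\geq1-\delta_j$.
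\end{proof}

\begin{theorem}\label{thm:BM}
Let $A,B\subset X$ be Borel sets of measures $a,b>0$, and let $t\in(0,1)$. Then
\[\m(M_t(A,B))\geq a^{1-t}b^t.\]
If $\min\{a,b\}<\frac12$, the right side can be multiplied by $\exp(\lambda^2t(1-t)/8)$. In particular $X$ satisfies $\PL(0)$, and it satisfies $\BM(K_0,\infty)$ with $K_0:=\lambda^2/(2\diam X)^2>0$.
\end{theorem}
\begin{proof}
The last sentence follows from the rest. Indeed, $X$ is connected and $\m$ has full support, so two sets at positive distance satisfy $a+b<1$. By symmetry, inner regularity and Lemma \ref{lem:simple}, we may assume that $t\leq\frac12$ and that $A,B$ are compact and $J$-simple.

\paragraph{Step 1: Reduction to the circle.}
Let $f,g,h$ be the slice functions of $A$, $B$ and $M:=M_t(A,B)$ over $\T$. Their $\nu$-integrals are $a$, $b$ and $\m(M)$. Every point of a block is the middle point of an active triple, and $A,B$ impose no condition on the blocks beyond $J$. So Lemma \ref{lem:admissible} and Proposition \ref{prop:tail} give, with $\theta:=1-\delta$,
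\begin{align}
h(z)&\geq f(x)^{1-t}\max\{g(y),\theta\Phi(g(y))\}^t&&\text{if $(x,z,y)$ is straight},\label{eq:T1}\\
h(z)&\geq f(x)^{1-\tau}\,\Phi_{\delta^2}(\bar g)^\tau&&\text{if $d(x,z)\leq2t$}.\label{eq:T2}
\end{align}
Here $\bar g:=\max g$ and $\tau\in[t,(1+\lambda)t]$ is arbitrary. Put $\Lambda:=2\Phi(\frac12)$. We will use that $\log\Lambda\geq\lambda/4$, $\log\theta\geq-2\delta$ and $4\delta\leq\lambda^2/8$.

If $\bar g\leq\frac12$, then $\Phi(g)\geq\Lambda g$. By \eqref{eq:T1}, \eqref{eq:circle} and Lemma \ref{lem:level},
\[\m(M)\geq(e^{-2\delta}\theta\Lambda)^ta^{1-t}b^t\geq e^{\lambda^2t/8}a^{1-t}b^t,\]
and we are done. From now on assume $\bar g>\frac12$. Then
\[\beta:=\Phi_{\delta^2}(\bar g)\geq\theta\Phi(\bar g)\geq\theta\max\{\bar g,\Lambda/2\}.\]

\paragraph{Step 2: The gain when one set is small.}
Since $\omega\geq\frac12$, every nonempty compact $C\subset\T$ satisfies
\begin{equation}\label{eq:iso}
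C^{2t}=\T\qquad\text{or}\qquad\nu(C^{2t})\geq\nu(C)+2t.
\end{equation}
In both cases $\nu(C^{2t})\geq(1-\tau)\nu(C)+\tau\geq\nu(C)^{1-\tau}$. So \eqref{eq:T2} and Lemma \ref{lem:level}, with $\Xi=1_{(0,\beta]}$, give $\m(M)\geq a^{1-\tau}\beta^\tau$.

If $b\leq\frac12$, take $\tau=t$ and use $\beta\geq\theta\Lambda b$. If $a\leq\frac12$, take $\tau=(1+\lambda)t$ and use $\beta\geq\theta b$ and $\beta\geq\theta\Lambda a$, which gives
\[\m(M)\geq a^{1-t}\beta^t(\beta/a)^{\lambda t}\geq a^{1-t}b^t\big(\theta^{1+\lambda}\Lambda^\lambda\big)^t.\]
In either case $\m(M)\geq e^{\lambda^2t/8}a^{1-t}b^t$.

\paragraph{Step 3: Large sets.}
It remains to prove $\int h\,d\nu\geq(\int f\,d\nu)^{1-t}(\int g\,d\nu)^t$. Divide $f$, $g$ and $h$ by $\max f$, $\bar g$ and $(\max f)^{1-t}\bar g^t$ respectively. After this normalization $\max f=\max g=1$, and \eqref{eq:T1} and \eqref{eq:T2} give
\begin{equation}\label{eq:T3}
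h(z)\geq f(x)^{1-t}g(y)^t\ \text{ for straight triples},\qquad h(z)\geq\theta^tf(x)^{1-t}\ \text{ if }d(x,z)\leq2t.
\end{equation}
Let $C:=\{f\geq1-2\delta\}$.

Suppose first that $C^{2t}\neq\T$. Put $f^+(z):=\max\{f(x):d(x,z)\leq2t\}$. By \eqref{eq:iso}, we have $\nu\{f^+\geq r\}\geq(1-t)\nu\{f\geq r\}+t$ for all $r\in(0,1]$. For $r\geq1-2\delta$ the right side can be increased by a further $t$. Integrating in $r$,
\[\int f^+d\nu\geq(1-t)\int f\,d\nu+t+2\delta t\geq\Big(\int f\,d\nu\Big)^{1-t}+2\delta t.\]
As $h\geq\theta^tf^+\geq f^+-2\delta t$ and $\int g\,d\nu\leq1$, the inequality follows.

Suppose now that $C^{2t}=\T$. Then $h\geq1-2\delta$ everywhere. Put $\tilde f:=\max\{f,1-4\delta\}$ and $\tilde g:=\max\{g,\theta\}$. We claim that $h(z)\geq\tilde f(x)^{1-t}\tilde g(y)^t$ for every straight triple. If $\tilde f(x)=1-4\delta$, the right side is at most $(1-4\delta)^{1/2}\leq1-2\delta$. If $\tilde f(x)=f(x)$, the claim is one of the two inequalities in \eqref{eq:T3}. Lemma \ref{lem:constant}, applied to $\tilde f,\tilde g,h$, finishes the proof.
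\end{proof}

\subsection{$X$ is Essentially Non-Branching}

The previous proof relied on pairs of points whose tails move in every block. We now show that optimal transport between absolutely continuous measures avoids such pairs.

\begin{theorem}\label{thm:enb}
Every optimal plan between $\m$-absolutely continuous probability measures is concentrated on straight geodesics. In particular, $X$ is essentially non-branching.
\end{theorem}
\begin{proof}
Geodesics in $S$ and $\T$ do not branch, so the straight geodesics form a non-branching set. Let $\Pi$ be an optimal coupling of $\mu_0,\mu_1\ll\m$, with potentials $\phi,\psi$. We will prove that, for each $\epsilon\in(0,1)$,
\begin{equation}\label{eq:tail}
\Pi(\Omega_j)\to0\ \text{ as }j\to\infty,\qquad\text{where }\Omega_j:=\{(x,y)\in\spt\Pi:2^jU_j(v(x,y))\geq\epsilon\}.
\end{equation}
This suffices. Indeed, along a subsequence $2^jU_j(v(x,y))\to0$ for $\Pi$-a.e.\ pair. If $x\neq y$, then $E_j(v(x,y))$ increases to a positive limit, so Lemma \ref{lem:rigid} applies.

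Fix $j$. For $x\in X$ and $w\in Z_j$, write $x^w$ for the point obtained from $x$ by replacing its $j$-th tail with $w$.

\paragraph{Step 1: Comparing distances.}
By monotonicity, $d(x^w,y^w)\leq d(x,y)$ for all $x,y,w$. We claim also that
\begin{equation}\label{eq:shorter}
d(x^w,y^{w'})<d(x,y)\quad\text{if }(x,y)\in\Omega_j\text{ and }d(w_i,w_i')\leq\epsilon/4\text{ for all }i.
\end{equation}
Let $v:=v(x,y)$ and $\tilde v:=v(x^w,y^{w'})$. These vectors agree on $I_{<j}$, and $U_j(\tilde v)\leq U_j(v)-2^{-j}\cdot3\epsilon/4$. Hence $N_l(\tilde v)\leq N_l(v)$ for $l<j$, and $N_j(\tilde v)\leq N_j(v)-2^{-j}\cdot3\epsilon/4$. Since $\tilde v_i\leq v_i+\epsilon/4$ for all $i$, we have $N_l(\tilde v)\leq N_l(v)+2^{-l}\epsilon/2$ for $l>j$. Summing over $l$ gives \eqref{eq:shorter}.

\paragraph{Step 2: Ranking the potentials within a cell.}
Define the compact sets
\[P(x):=\{w\in Z_j:\phi(x^w)\geq\phi(x)\},\qquad Q(y):=\{w\in Z_j:\psi(y^w)\geq\psi(y)\}.\]
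Let $p(x),q(y)$ be their $\sigma$-measures. Let $p^\circ(x),q^\circ(y)$ be the measures of the sets defined by the strict inequalities, and put
\[T(x,y):=1-\tfrac12\big(p(x)+p^\circ(x)\big)-\tfrac12\big(q(y)+q^\circ(y)\big).\]

Let $(x,y)\in\spt\Pi$. For every $w$,
\[\phi(x^w)+\psi(y^w)\leq d^2(x^w,y^w)\leq d^2(x,y)=\phi(x)+\psi(y).\]
Hence $p+q^\circ\leq1$ and $p^\circ+q\leq1$, and so $T\geq0$ on $\spt\Pi$.

Now let $(x,y)\in\Omega_j$. By \eqref{eq:shorter} and the same reasoning, $Q(y)$ contains no point which is coordinatewise within $\epsilon/4$ of a point of $P(x)$. Put $t:=\epsilon/(4\pi)$. Then $Q(y)$ is disjoint from the image of $(P(x),Z_j)$ under the straight relation, and this image has measure at least $p^{1-t}$. Therefore
\begin{equation}\label{eq:rank}
p^{1-t}+q\leq1\qquad\text{and}\qquad T\geq1-p-q\geq p^{1-t}-p\qquad\text{on }\Omega_j.
\end{equation}

\paragraph{Step 3: Passing to simple measures.}
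Fix $x$ and let $w$ have law $\sigma$. By symmetry between two independent copies of $w$, the mean of $(p+p^\circ)(x^w)$ is $1$. Also $\sigma\{w:p(x^w)\leq s\}\leq s$ for each $s\in(0,\frac12)$. So under every $(j-1)$-simple measure, $p+p^\circ$ has mean $1$ and $\{p\leq s\}$ has measure at most $s$. The same holds for $q$ and $q^\circ$.

By Lemma \ref{lem:simple}, there are numbers $r_j\to0$ such that
\[\int T\,d\Pi\leq r_j,\qquad\mu_0\{p\leq s\}+\mu_1\{q\leq s\}\leq2s+r_j.\]
On $\Omega_j\cap\{p>s,\,q>s\}$, \eqref{eq:rank} gives $s\leq p\leq1-s$ and $T\geq\kappa$, where $\kappa:=\min_{s\leq u\leq1-s}(u^{1-t}-u)>0$ does not depend on $j$. Thus
\[\Pi(\Omega_j)\leq2s+r_j+r_j/\kappa.\]
Letting $j\to\infty$ and then $s\to0$ proves \eqref{eq:tail}.
\end{proof}

\subsection{$X$ is not a Curvature-Dimension Space}

Since optimal transport only uses straight geodesics, it detects the corner of the weight $\omega$ at $0$.

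\begin{theorem}\label{thm:notCD}
For every $K'\in\R$, the space $X$ satisfies neither $\sBM(K',\infty)$ nor $\CD(K',\infty)$.
\end{theorem}
\begin{proof}
It suffices to disprove $\sBM(K',\infty)$ for $K'<0$ in the stronger sense in which $\Theta$ is replaced by $W_2(\m_A,\m_B)$, and also in the sense of the definition. We do both by a suitable choice of sets.

For $0<r<\frac1{12}$ and $J\geq1$, let $F\subset Z_1$ be a compact set of positive measure, to be specified, and put
\[A:=[-3r,-r]\times F,\qquad B:=[r,3r]\times F,\qquad D:=[-r,r]\times F.\]
Given a coupling of $\m_A$ and $\m_B$, keep the joint law of its circle coordinates, and give both points the same independent tail with law $\sigma_F$. This is again a coupling. Its cost is strictly smaller unless the tails were already equal almost surely. So in any optimal plan $\eta$ the two endpoints have equal tails, and by Lemma \ref{lem:rigid} its geodesics are straight. Therefore $\spt(e_{1/2})_\#\eta\subset D$.

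We compute
\[\m(A)=\m(B)=2r\big(1-\tfrac\delta4+2\delta r\big)\sigma(F),\qquad\m(D)=2r\big(1-\tfrac\delta4+\tfrac{\delta r}2\big)\sigma(F),\]
so $\log(\m(A)/\m(D))\geq\delta r$ for all small $r$. Choose $F$ to be a closed ball of $d$-diameter at most $r$ in $\{0\}\times Z_1$. Points with equal tails are at distance $\alpha_0d(x_0,y_0)$, and $\alpha_0\leq1$. Hence $d\leq7r$ on $A\times B$, and both $\Theta$ and $W_2(\m_A,\m_B)$ are at most $7r$.

Either $\sBM(K',\infty)$ or $\CD(K',\infty)$, applied at $t=\frac12$, would now give
\[\delta r\leq\log\frac{\m(A)}{\m(D)}\leq\frac{49}8|K'|r^2.\]
This is false for small $r$, whatever the sign of $K'$.
\end{proof}

To obtain the theorem stated in the introduction, let $K\in\R$. If $K\leq K_0$, then $X$ satisfies $\BM(K,\infty)$ by Theorem \ref{thm:BM}. If $K>K_0$, multiply $d$ by $\sqrt{K_0/K}$. This turns $\BM(K_0,\infty)$ into $\BM(K,\infty)$, and it preserves $\PL(0)$ and the conclusions of Theorems \ref{thm:enb} and \ref{thm:notCD}.

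\end{document}
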